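\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\oV}{\overline V}
\newcommand{\op}{\overline p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{Perfect Matchings with Prescribed Differences Beyond Existence:\\
A Quadratic Algorithm and the Number of Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Balister--Gy\H{o}ri--Schelp conjecture states that any $n=2^{s-1}$ nonzero
vectors of $\F_2^s$ with sum zero are the edge differences of a perfect matching
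of $\F_2^s$. Zabokritskiy recently proved it by showing that a signed count is
nonzero, and asked whether the matching can be found efficiently. We answer this
question with a deterministic algorithm that runs in time $O(n^2)$ on every
instance. Consequently, the binary simplex code can be decoded in polynomial
time as a functional batch code at its optimal batch size.

We also determine the number of solutions of every instance up to an exponential
factor. With the prescribed differences labeled, it lies between $(cn)^n$ and
$n^n$ for an absolute constant $c>0$, whereas the signed count guarantees
$2^{n-1}$. Both results come from an extension of Hall's theorem in which the
hyperplane is replaced by a nonlinear cut, such as the graph of a quadratic form.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix $s\geq2$, and write $V=\F_2^s$, $N=2^s$ and $n=N/2$. A \emph{request} is a
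nonzero vector of $V$. A \emph{realization} of a list of requests
$R=(v_1,\ldots,v_n)$ is a sequence of $n$ disjoint pairs $\{x_i,x_i+v_i\}$.
These pairs cover $V$, so a realization exists only if $\sum_i v_i=0$. We call a
zero-sum list of $n$ requests \emph{admissible}. The conjecture of Balister,
Gy\H{o}ri and Schelp~\cite{BGS}, or \emph{BGS conjecture}, states that every
admissible list has a realization.

Much of the interest in this problem comes from coding theory. The binary
simplex code has one server for each nonzero vector of $V$, and the servers
$x,y$ together answer the request $x+y$. Zhang, Etzion and Yaakobi~\cite{ZEY}
conjectured that any $n$ requests can be answered by disjoint sets of servers.
Hollmann, Khathuria, Riet and Skachek~\cite{HKRS} conjectured that sets of size
at most two suffice. Both statements follow from the BGS conjecture. To use the
code, however, one must compute the sets.

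The earlier results concern special families. If every request lies outside one
hyperplane, a realization exists by a theorem of M.~Hall~\cite{Hall,HKRS}, and
the algorithm \emph{BSolution} of Yohananov and Yaakobi~\cite{YY} constructs it.
Golowich and Kim~\cite{GK} and Kov\'acs~\cite{Kov} treated lists with few
distinct values. For large $s$, Kov\'acs also treated lists in which one value
makes up a fraction $\frac12+\eps$ of the requests. Zabokritskiy~\cite{Two}
allowed two requests inside the hyperplane, and Kreindel and
Zabokritskiy~\cite{KZ} allowed four or eight. These two theorems are
nonconstructive. For arbitrary lists, the construction of~\cite{YY} serves
$\lfloor 5n/6\rfloor-s$ requests, and a rainbow matching theorem of Correia,
Pokrovskiy and Sudakov~\cite{CPS} places all but $o(n)$.

The full conjecture was proved by Zabokritskiy~\cite{Zab}. He showed that a
Pfaffian coefficient, which counts realizations with signs, is an odd multiple
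of $2^{n-1}$. The argument does not exhibit a realization, and that paper asks
whether one can be found efficiently. The corresponding question for batch codes
is left open by Essayag and Zabokritskiy~\cite{EZ}. Our first result answers the
former question, and the latter for binary codes. Time is measured in operations
on words of $O(s)$ bits, so the input has length $n$.

\begin{theorem}[Constructive BGS theorem]\label{thm:alg}
There is a deterministic algorithm that finds a realization of any admissible
list in time $O(n^2)$.
\end{theorem}

\begin{corollary}[Batch decoding of the simplex code]\label{cor:batch}
Given any $n$ requests, with arbitrary sum, one can find in deterministic time
$O(n^2)$ pairwise disjoint subsets of $V\setminus\{0\}$, each of size at most
two, whose sums are these requests.
\end{corollary}

Our second result is quantitative. Each request has $n$ possible pairs, so a
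list has at most $n^n$ realizations. The signed count shows that there are at
least $2^{n-1}$. We prove that the upper bound is always correct up to an
exponential factor.

\begin{theorem}[Counting theorem]\label{thm:count}
There is an absolute constant $c>0$ such that every admissible list has at least
$(cn)^n$ realizations.
\end{theorem}

Thus, if the value $v$ is prescribed $m_v$ times, the number of perfect
matchings with these differences is between $c^n$ and $\ee^n$ times the
multinomial coefficient $n!/\prod_v m_v!$.

The starting point is that Hall's exchange does not need a hyperplane. It works
across any cut between disjoint sets $A$ and $A+p$ that are unions of cosets of
a subspace $U$. It therefore suffices to solve the problem modulo $U$, using
only edges that cross the cut. We take $U$ of bounded index, so that this
quotient problem is an integer program of bounded size. When no request is
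frequent, the graph of a quadratic form in six variables gives a suitable cut.
When some request is frequent, we use a small random cut, fixed in advance, or a
direct greedy construction. The requests lying in $U$ can never cross such a
cut. We collect them in a proper subspace, solve that instance recursively, and
join the two solutions by two edges.

We use the existence theorem of~\cite{Zab} only in dimensions below an absolute
constant $s_0$, where the algorithm searches exhaustively. The value of $s_0$ is
large, and so are $1/c$ and the constant in Theorem~\ref{thm:alg}.

Several ingredients have precedents. The alternating-path exchange is that
of~\cite{Hall,YY}; see also~\cite[Section~5]{Two}. Cutting a list into zero-sum
parts for different cosets, and using a frequent request as a filler, follow the
approach of~\cite{BGS,GK,Kov}. Correcting an approximate solution by a signed
integer one is a familiar device in design theory~\cite{Wil}.

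Section~\ref{sec:prelim} fixes notation and records two elementary lemmas.
Section~\ref{sec:hall} extends Hall's theorem to nonlinear cuts, and
Section~\ref{sec:frames} solves the quotient problem. Section~\ref{sec:main}
combines these tools to prove the results above. Section~\ref{sec:concl} lists
the remaining questions.

\section{Preliminaries}\label{sec:prelim}

Entries of a list are always labeled, even when their values agree. More
generally than above, a \emph{realization on $D\subseteq V$} of a list of
$|D|/2$ requests is a sequence of pairs with the prescribed differences that
partitions $D$. A list is \emph{admissible in a subspace $B$} if it consists of
$|B|/2$ nonzero vectors of $B$ with sum zero. Let $\mu(s)$ be the least number
of realizations of an admissible list in dimension $s$.

\begin{theorem}[{Existence~\cite[Theorem~1.1]{Zab}}]\label{thm:exist}
For every $s\geq2$, each admissible list in $\F_2^s$ has a realization.
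\end{theorem}

\begin{lemma}[Zero-sum quadruples]\label{lem:quad}
In time $O(n^2)$, any list of at most $n$ vectors of $V$ can be partitioned into
zero-sum quadruples and a remainder of $O(\sqrt N)$ entries.
\end{lemma}

\begin{proof}
Remove pairs of equal entries and group these pairs two at a time. The other
entries are distinct. Among any $\lceil2\sqrt N\rceil$ of them, two different
pairs have the same sum. Such pairs are disjoint, and a table of sums finds them
in time $O(N)$. Remove the quadruple and repeat.
\end{proof}

For a nonempty list $L$ and a linear functional $\chi\in V^*$, put
$\widehat L(\chi)=|L|^{-1}\sum_{v\in L}(-1)^{\chi(v)}$. The fast Walsh transform
computes all these numbers in time $O(N\log N)$. Let $\pi:V\to\oV$ be a linear
surjection, and let $\Lambda\leq V^*$ consist of the functionals that vanish on
its kernel. Viewing these as functionals on $\oV$, we have
\begin{equation}\label{eq:inv}
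 |\{v\in L:\pi(v)=t\}|
 =\frac{|L|}{|\oV|}\sum_{\chi\in\Lambda}\widehat L(\chi)(-1)^{\chi(t)}.
\end{equation}
The next lemma lets us build $\Lambda$ one dimension at a time.

\begin{lemma}[Small Walsh coefficients]\label{lem:walsh}
Suppose that each coset of a subspace $Q\leq V$ contains at most $\zeta|L|$
entries of $L$. Let $0<\theta<1$, and let $\Lambda\leq Q^\perp$ satisfy
$|\Lambda|\zeta<\theta^2$. Then every coset of $Q^\perp$ in $V^*$ contains a
functional $\chi\notin\Lambda$ such that $|\widehat L|\leq\theta$ on
$\chi+\Lambda$.
\end{lemma}

\begin{proof}
By Parseval's identity on $V/Q$, the mean of $\widehat L^{\,2}$ over a coset
$\psi+Q^\perp$ equals
\[
 \sum_{X\in V/Q}\Bigl(\frac1{|L|}\sum_{v\in L,\ v\in X}(-1)^{\psi(v)}\Bigr)^2
 \leq\zeta .
\]
Hence $|\widehat L|>\theta$ on at most a fraction $\zeta/\theta^2$ of the coset.
Each such functional excludes $|\Lambda|$ choices of $\chi$, so some choice
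remains. It lies outside $\Lambda$ because $\widehat L(0)=1$.
\end{proof}

\section{Hall's Theorem Across a Nonlinear Cut}\label{sec:hall}

Fix a linear surjection $\pi:V\to\oV$ with kernel $U$ of size $m\geq2$. Fix also
a vector $p\notin U$, and put $\op=\pi(p)$. Let $Z\subseteq\oV$ be nonempty,
with $Z\cap(Z+\op)=\emptyset$. The \emph{fiber} of $z\in Z$ is the set
$\pi^{-1}\{z,z+\op\}$, which has $2m$ points. The fibers are disjoint, and their
union is
\[
 D(Z)=A\sqcup(A+p),\qquad A=\pi^{-1}(Z).
\]

\subsection{Frames and their realizations}

\begin{definition}[Frame]
The \emph{type} of a request $v$ is $\pi(v+p)$. The type of an edge $zz'$ is
$z+z'$; in particular, loops have type $0$. A \emph{frame on $Z$} for a list $R$
is a connected $2m$-regular multigraph on $Z$, together with a type-preserving
bijection between its edges and the entries of $R$. A loop contributes two to
the degree.
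\end{definition}

\begin{theorem}[Frame theorem]\label{thm:frame}
Let $R$ be a zero-sum list with a frame on $Z$, and let $E=m|Z|$ be its length.
Then $R$ has at least $(m/23)^E$ realizations on $D(Z)$ in which the pair of
each request joins the fibers of the two ends of its edge. One of them can be
found in time $O(E^2)$.
\end{theorem}

\begin{example}[A linear and a quadratic cut]
For $\oV=\F_2$ and $Z=\{0\}$, a frame consists of $m$ loops, and all requests
lie outside the hyperplane $U$. This is Hall's case.

Now take $\oV=\F_2^3$, $\op=001$ and $Z=\{000,100,010,111\}$, the graph of
$x_1x_2$. The six pairs in $Z$ have the six types other than $000$ and $001$.
For $m\geq4$, take each pair $m/2$ times and add $m/4$ loops at each vertex.
This is a frame for every admissible list with $m$ requests over $001$ and $m/2$
requests over each other nonzero vector of $\oV$. Every hyperplane containing
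$U$ contains at least $3n/8$ of these requests.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Since the frame is connected, we can order its edges $e_1,\ldots,e_E$ so that
every edge except the last shares a vertex with a later edge. Number the
requests accordingly. A \emph{$k$-placement} assigns disjoint pairs to
$v_1,\ldots,v_k$, where the $i$th pair has difference $v_i$, joins $A$ to $A+p$,
and joins the fibers of the ends of $e_i$. Points of $D(Z)$ that it does not
cover are \emph{free}. Let $P_k$ be the number of $k$-placements, so $P_0=1$.

For $a\in p+U$, let $\cT_a$ be the perfect matching $\{\{x,x+a\}\}$ of $D(Z)$.
Its edges stay inside fibers and join $A$ to $A+p$. If $M$ is a placement, then
$M\cup\cT_a$ consists of alternating cycles and alternating paths. We call the
latter \emph{$a$-paths}. Their first and last edges belong to $\cT_a$, and their
ends are exactly the free points. An $a$-path has an odd number of edges, all
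crossing the cut, so it has one end in $A$ and one in $A+p$.

To \emph{switch} an $a$-path is to translate by $a$ all pairs of $M$ on it. The
vertex set of the path is invariant under this translation, so the result is
again a placement. If $y$ was an end of the path, then $y+a$ is now free. The
same vertex set carries an $a$-path of the new placement, and switching it
restores $M$.

Let $k<E$, let $M$ be a $(k-1)$-placement, and write $e_k=zz'$. The numbers
$h,h'$ of free points in the fibers of $z,z'$ are the degrees of $z,z'$ in the
graph formed by $e_k,\ldots,e_E$. Choose free points $x,y$ in these two fibers,
lying on different $p$-paths. If $z\neq z'$, then $\max(h,h')\geq2$, and there
are at least $hh'-\min(h,h')$ choices. If $z=z'$, then $h\geq3$, and there are
at least $h(h-2)$ choices. In both cases there are at least $hh'/3$.

If $x\notin A$, switch its $p$-path and replace $x$ by $x+p$. Do the same for
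$y$. Now $x,y$ are distinct free points with $\pi(x)=z$ and $\pi(y)=z'$. Since
$v_k$ has type $z+z'$, the vector
\[
 a=x+y+v_k
\]
belongs to $p+U$. The $a$-path starting at $y$ ends in $A+p$, so it avoids the
free point $x$. Switch it. Then $x$ and $y+a=x+v_k$ are both free, and we assign
this pair to $v_k$. The whole step takes time $O(E)$.

Suppose that we know the resulting $k$-placement, the final point
$y\in\pi^{-1}(z')$, and which of the two $p$-switches were made. Then we know
the final point $x$, which is the point of the $k$th pair in $A$. Hence we know
$a$ and can undo every operation. So each $k$-placement arises from at most $4m$
triples $(M,x,y)$, and
\[
 P_k\geq\frac{hh'}{12m}\,P_{k-1}.
\]

An $(E-1)$-placement leaves two free points, in the fibers of the ends of $e_E$.
The points of $D(Z)$ sum to $|A|p=0$ and $R$ is zero-sum, so these two points
have difference $v_E$. Thus $P_E=P_{E-1}$. As the edges are removed, the degree
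of each vertex falls from $2m$ to $0$. The product of the numbers $hh'$ over
$k<E$ is therefore at least $\frac12\bigl((2m)!\bigr)^{|Z|}$, and
\[
 P_E\geq\frac{\bigl((2m)!\bigr)^{|Z|}}{(12m)^E}
 \geq\Bigl(\frac{m}{3\ee^2}\Bigr)^E\geq\Bigl(\frac m{23}\Bigr)^E.\qedhere
\]
\end{proof}

\subsection{Attaching a subspace}

A request in $U$ has type $\op$, and no edge on $Z$ has this type. Such requests
will be realized in a subspace $B$ disjoint from $D(Z)$. The next lemma spares
us from finding a zero-sum sublist that fills $B$ exactly.

\begin{lemma}[Splicing]\label{lem:splice}
Let $S\leq\oV$ contain $\op$ and be disjoint from $Z$, and put $B=\pi^{-1}(S)$.
Let $R_B$ be a list of $|B|/2-1$ requests in $B$ with sum $\sigma\neq0$. Let
$z,z'\in Z$ be distinct, and let $w,w'$ be requests with
\begin{equation}\label{eq:links}
 \pi(w)=z,\qquad \pi(w')=z'+\pi(\sigma+p).
\end{equation}
Then $u=w+w'+\sigma$ is a request of type $z+z'$. Suppose that a zero-sum list
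$R_Z\cup\{u\}$ has a frame on $Z$ containing an edge $zz'$. Then
$R_B\cup R_Z\cup\{w,w'\}$ has at least
\[
 (m/23)^{m|Z|}\,\mu(\dim B)/|B|
\]
realizations on $B\cup D(Z)$. One of them can be computed in time $O(n^2)$ from
a realization of $R_B\cup\{\sigma\}$ on $B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:links}, $\pi(u+p)=z+z'\neq\op$, so $u\neq0$. We may assume that $u$
is assigned to the edge $zz'$. In a realization given by
Theorem~\ref{thm:frame}, the pair of $u$ is then $\{x,x+u\}$ with $x$ in the
fiber of $z$. Hence $x+w\in B$. The list $R_B\cup\{\sigma\}$ is admissible in
$B$. Translate a realization of it so that the pair of $\sigma$ becomes
$\{x+w,x+w+\sigma\}$. Replace these two pairs by
\[
 \{x,x+w\},\qquad\{x+w+\sigma,x+u\},
\]
whose differences are $w$ and $w'$. The outcome determines the realization on
$D(Z)$, and it determines the realization on $B$ up to translation.
\end{proof}

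\section{Construction of Frames}\label{sec:frames}

\subsection{From real weights to integer weights}

\begin{definition}[Template]
Let $S\leq H\leq\oV$ with $\dim H/S\geq4$. A \emph{template} for $(H,S)$ is a
simple graph $G$ on a subset of $\oV$ with the following properties. All edge
types lie in $H\setminus S$. No component is bipartite. Finally, whenever
$t_1,t_2,t_3\in H$ are linearly independent modulo $S$, there is a $4$-cycle in
$G$ with consecutive types $t_1,t_2,t_3,t_1+t_2+t_3$.
\end{definition}

A weighting of the edges has a \emph{degree} at each vertex and a \emph{total}
for each type. On a template, the obvious parity conditions are the only
obstacles to making the weights integral.

\begin{lemma}[Integer correction]\label{lem:correct}
For each template $G$ there is a constant $C_G$ with the following property.
Let $r:V(G)\to\Z$ have even sum on every component, and let
$a:H\setminus S\to\Z$ satisfy
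\begin{equation}\label{eq:parity}
 \sum_z r(z)=2\sum_t a(t),\qquad
 \sum_z r(z)z=\sum_t a(t)t\quad\text{in }\oV.
\end{equation}
Let $\omega$ be a rational weighting whose degrees and totals are within
$\Delta$ of $r$ and $a$. Then some integer weighting, within $C_G(\Delta+1)$ of
$\omega$ on every edge, has degrees $r$ and totals $a$. It can be found with
$O_G(1)$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $\Phi$ map a weighting to its degrees and totals. We first show that
$(r,a)$ is the image of an integer weighting, with negative weights allowed.

Any two vertices $z,z'$ of a component, equal or not, are joined by a walk of
odd length. Alternating weights $1,-1,\ldots,1$ along the walk give the degree
vector $\mathbf 1_z+\mathbf 1_{z'}$. Hence some integer weighting has degrees
$r$. The image of every integer weighting satisfies~\eqref{eq:parity}. After
subtraction, we may therefore assume that
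\[
 r=0,\qquad\sum_t a(t)=0,\qquad\sum_t a(t)t=0.
\]

Let $\cL\leq\Z^{H\setminus S}$ consist of the totals of the integer weightings
with all degrees zero. Write $[t]$ for the class of the unit vector
$\mathbf 1_t$ modulo $\cL$. Alternating signs around a $4$-cycle with types
$x+u,x,y,y+u$ show that
\begin{equation}\label{eq:rel}
 [x+u]-[x]=[y+u]-[y]
\end{equation}
whenever $x,y,u\in H$ are independent modulo $S$.

We claim that, for each $u\in H$, the element $g(u)=[x+u]-[x]$ is the same for
all $x\in H$ with $x,x+u\notin S$. Given two such vectors $x,x'$, choose
$y\in H$ outside the span of $S,x,x',u$. If $u\notin S$, apply~\eqref{eq:rel} to
$x,y$ and to $x',y$. If $u\in S$, the case just proved gives
\[
 [x+u]-[x]=\bigl([x+u]-[x+y]\bigr)+\bigl([x+y]-[x]\bigr)=g(y+u)+g(y),
\]
and the same holds for $x'$. This proves the claim.

Taking $x$ outside the span of $S,u,u'$ now gives $g(u+u')=g(u)+g(u')$. So $g$
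is a homomorphism, and for any fixed $x\in H\setminus S$,
\[
 \sum_t a(t)[t]=\sum_t a(t)\bigl([t]-[x]\bigr)
 =g\Bigl(\sum_t a(t)(t+x)\Bigr)=g(0)=0.
\]
Thus $a\in\cL$, as required.

Return to the original $(r,a)$, and round $\omega$ to an integer weighting
$\omega'$. The vector $(r,a)-\Phi(\omega')$ has norm $O_G(\Delta+1)$ and lies in
the lattice $\Phi(\Z^{E(G)})$. Fix a basis of this lattice and integer preimages
of its elements. Expansion in this basis gives an integer preimage of norm
$O_G(\Delta+1)$, which we add to $\omega'$.
\end{proof}

\subsection{The quadratic frame}\label{subsec:quadratic}

On $W=\F_2^6$, consider the quadratic form $f(x)=x_1x_2+x_3x_4+x_5x_6$ and the
nondegenerate alternating form $b(x,y)=f(x+y)+f(x)+f(y)$. Fix a nonzero
$o\in W$, and put $F=\{0,o\}$ and $W_j=\{x:b(x,o)=j\}$ for $j=0,1$. Let
\[
 \oV=W\times\F_2,\qquad \op=(0,1),\qquad S=F\times\F_2,\qquad H=W_0\times\F_2 .
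\]
Write $\hat x=(x,f(x))$, and define $Z=Z_0\cup Z_1$ by
\[
 Z_0=\{\hat x:x\in W_0\setminus F\},\qquad Z_1=\{\hat x:x\in W_1\}.
\]
These sets have $30$ and $32$ elements. The edge between the vertices over $x$
and $x+d$ has type
\begin{equation}\label{eq:type}
 \bigl(d,\ f(d)+b(x,d)\bigr).
\end{equation}
Let $G$ be the graph on $Z$ formed by the edges with $d\in W_0\setminus F$.

This graph is a template for $(H,S)$. Its components are $Z_0$ and $Z_1$, and
each is a complete graph minus a perfect matching. If types $t_1,t_2,t_3\in H$
are independent modulo $S$, then their $W$-coordinates $d_1,d_2,d_3$ and the
vector $o$ are independent. So we can choose $x\in W_1$ with arbitrary values of
$b(x,d_1),b(x,d_2),b(x,d_3)$. By~\eqref{eq:type}, for a suitable choice the
cycle over $x$, $x+d_1$, $x+d_1+d_2$, $x+d_1+d_2+d_3$ has the required types.

\begin{lemma}[Quadratic frame]\label{lem:quadratic}
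There is an absolute constant $\eps\in(0,\frac14)$ such that the following holds
for all large $m$. Let $R$ be a zero-sum list of $62m$ requests, with $a(t)$
entries of type $t$. Suppose that $a(\op)=0$, that $a(t)\leq2m$ for $t\in S$,
and that some entry has type outside $H$. Suppose also that, for some
$\beta\in[0,1]$,
\begin{equation}\label{eq:profile}
 \Bigl|a(t)-\frac{1+\beta}2m\Bigr|\leq\eps m\quad(t\in H\setminus S),\qquad
 \Bigl|a(t)-\frac{1-\beta}2m\Bigr|\leq\eps m\quad(t\notin H).
\end{equation}
Then $R$ has a frame on $Z$ that contains every edge of $G$, and such a frame
can be found in time $O(m)$.
\end{lemma}

\begin{proof}
We first place the requests whose types are not in $H\setminus S$. Each type
outside $H$ belongs to exactly $15$ pairs between $Z_0$ and $Z_1$, because
$x\mapsto x+o$ changes $b(x,d)$ when $d\in W_1$. The type $(o,f(o))$ belongs to
a perfect matching of $Z_0$, and the type $(o,f(o)+1)$ to a perfect matching of
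$Z_1$. For type $0$ we use the $32$ loops on $Z_1$. Distribute the requests of
each of these types as evenly as possible among the indicated positions.

The resulting degrees are at most $\frac{16}{15}m+\frac2{15}m$ on $Z_0$ and
$m+\frac18m+\frac18m$ on $Z_1$, up to errors $O(\eps m+1)$. Within each $Z_j$
they differ by $O(\eps m+1)$. Let $r(z)$ be $2m$ minus the present degree of
$z$, and let $r_j$ be the mean of $r$ on $Z_j$. For small $\eps$ and large $m$,
we have $r_j\geq m/2$ and $r(z)=r_j+O(\eps m+1)$ on $Z_j$.

The list $R$ is zero-sum and has even length, so its types sum to zero. In
particular, an even number of edges join $Z_0$ to $Z_1$, and hence $r$ has even
sum on each $Z_j$. The first identity in~\eqref{eq:parity} holds because $R$ has
$62m$ entries. The second holds because both sides equal the sum of the types
already placed.

We now weight $G$. A vertex of $Z_1$ has $30$ neighbors, and by~\eqref{eq:type}
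each type in $H\setminus S$ occurs on $8$ edges of $Z_1$. Give every edge of
$Z_1$ the weight $r_1/30$.

For $x\in W_0\setminus F$, the functional $b(x,\cdot)$ vanishes on $16$ elements
of $W_0$, including $0,o,x,x+o$. So $\hat x$ has $12$ neighbors $\hat y$ with
$b(x,y)=0$ and $16$ with $b(x,y)=1$. Give these two kinds of edges the weights
$r_0/24$ and $r_0/32$. By the same count, each direction $d\in W_0\setminus F$
has $6$ edges of the first kind and $8$ of the second. Each type therefore
receives weight $r_0/4$ from $Z_0$.

This weighting has degree $r_j$ on $Z_j$, and all types in $H\setminus S$ have
the same total. By~\eqref{eq:parity}, that total is the mean of $a$ on
$H\setminus S$, so it is within $2\eps m$ of every $a(t)$. All weights are at
least $m/64$. Apply Lemma~\ref{lem:correct} with $\Delta=O(\eps m+1)$. For small
$\eps$ and large $m$ the integer weights are positive, and we use them as edge
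multiplicities. Together with the edges placed earlier, they give a $2m$-regular
multigraph with the correct types. It is connected, since it contains $G$ and an
edge between $Z_0$ and $Z_1$.
\end{proof}

\subsection{The sparse frame}

A copy of $p$ has type $0$ and can serve as a loop at any vertex. When many
copies are available, we can afford to use only part of the space.

\begin{lemma}[Sparse frame]\label{lem:sparse}
Fix $0<\delta\leq\rho<1$, and put $\gamma=\delta/10$. Let $K=2^k$ be
sufficiently large, and let $\oV=\F_2^k\times\F_2$, $\op=(0,1)$ and
$S=\{0,\op\}$. There is a set $Z\subseteq\oV\setminus S$ with
$Z\cap(Z+\op)=\emptyset$ and $4\leq|Z|\leq(\rho+\delta)K$ that has the following
property.

Let $\ell$ be sufficiently large in terms of $\delta$ and $K$, with
$\ell\leq(\rho-\delta)Km$. Consider a list whose types sum to zero. Suppose that
it has $(1\pm\gamma)\ell/(2K)$ entries of each type outside $S$, at most one
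entry of type $0$, and none of type $\op$. Then, in time $O_K(m)$, it can be
padded with copies of $p$ to a zero-sum list with a frame on $Z$ that contains
every pair of $Z$ as an edge.
\end{lemma}

\begin{proof}
For each nonzero $x\in\F_2^k$ independently, include $(x,0)$ in $Z$ with
probability $\rho/2$, include $(x,1)$ with probability $\rho/2$, and otherwise
include neither. For a type outside $S$ with first coordinate $d$, the $K/2-1$
pairs $\{x,x+d\}$ avoiding $0$ give independent trials. Each produces a pair of
that type with probability $\rho^2/2$. Now take three types independent modulo
$S$. The span of their first coordinates has $K/8-1$ nonzero cosets. These
independently produce the $4$-cycle required of a template, each with
probability at least $(\rho/2)^4$.

By Chernoff's inequality and a union bound over $O(K^3)$ events, for large $K$
we can fix $Z$ with the following properties. We have $|Z|\leq(1+\gamma)\rho K$.
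Every type outside $S$ belongs to at least $(1-\gamma)\rho^2K/4$ pairs. The
complete graph on $Z$ is a template for $(\oV,S)$.

Given the list, spread the number of entries of each type outside $S$ uniformly
over the pairs of that type. Every weight is at least $(1-\gamma)\ell/K^2$, and
every degree is at most
\[
 (1+\gamma)\rho K\cdot\frac{(1+\gamma)\ell/(2K)}{(1-\gamma)\rho^2K/4}
 \leq2m(1-\delta)\frac{(1+\gamma)^2}{1-\gamma}\leq(2-\delta)m.
\]
The degrees add up to an even integer. Round them to even integers $r(z)$ with
the same sum, changing each by at most $2$. Since the types sum to
zero,~\eqref{eq:parity} holds. For large $\ell$, Lemma~\ref{lem:correct} with
$\Delta=2$ gives positive integer multiplicities with degrees $r(z)<2m$. Raise
every degree to $2m$ by loops. Assign the loops to the entry of type $0$, if
there is one, and to copies of $p$. The padded list has even length $m|Z|$ and
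its types sum to zero, but this only shows that its sum lies in $U$. We
therefore record the hypothesis in the exact form in which it is used: here and
in the statement, the condition that the types sum to zero is imposed before
projection, that is,
\begin{equation}\label{eq:exact}
 \sum_v(v+p)=0\quad\text{in }V .
\end{equation}
Padding preserves~\eqref{eq:exact}, and for a list of even length
\eqref{eq:exact} says that the list is zero-sum.
\end{proof}

\section{The Algorithm and the Count}\label{sec:main}

Throughout this section $R$ is admissible and $s$ exceeds a sufficiently large
absolute constant $s_0$. All implied constants are absolute. We distinguish
three kinds of lists.

\subsection{Lists contained in a hyperplane}

\begin{proposition}\label{prop:hyper}
Suppose that $R$ lies in a hyperplane $V'$. Then in time $O(n^2)$ it can be
split into two lists admissible in $V'$. Moreover, $R$ has at least
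$2^{n-O(n^{2/3})}\mu(s-1)^2$ realizations.
\end{proposition}

\begin{proof}
For the first assertion, take $n/8$ of the quadruples from Lemma~\ref{lem:quad}
as one list.

Any zero-sum sublist of length $n/2$ can be realized on $V'$, and its complement
on the other coset of $V'$, each in at least $\mu(s-1)$ ways. Different sublists
give different realizations of $R$, so it remains to count the sublists.

Since $V'$ has only $n-1$ nonzero vectors, two entries of $R$ are equal. Reserve
them, together with $q=\lceil n^{2/3}\rceil$ further disjoint zero-sum
quadruples. The other $n_0=n-4q-2$ entries have at least $2^{n_0}/(2n)$ zero-sum
sublists of even length, because these form the kernel of a linear map to
$V'\times\F_2$. By Hoeffding's inequality, at most $2^{n_0+1}\ee^{-2q^2/n}$
sublists have length farther than $q$ from $n_0/2$. Thus $2^{n-O(n^{2/3})}$
zero-sum sublists fall short of length $n/2$ by an even number between $q+1$ and
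$3q+1$. Each of them can be completed from the reserve.
\end{proof}

In the other two cases there is at most one recursive call. We say that $R$
\emph{reduces to a subspace} $B$, where $2\leq\dim B<s$, if two conditions hold.
First, a realization of $R$ can be computed in time $O(n^2)$ together with one
call that realizes a list admissible in $B$. Second, the number of realizations
of $R$ is at least
\begin{equation}\label{eq:reduce}
 \ee^{-O(n)}\,n^{\,n-|B|/2}\,\mu(\dim B).
\end{equation}

\subsection{Lists with no frequent request}

Let $\eps$ be as in Lemma~\ref{lem:quadratic}, and fix
\[
 \theta=\eps/2000,\qquad \eta=(\theta/30)^2/128 .
\]

\begin{proposition}\label{prop:diffuse}
If $R$ spans $V$ and no value occurs more than $\eta n$ times, then $R$ reduces
to a subspace of codimension five.
\end{proposition}

\begin{proof}
We choose subspaces $\Lambda_5\leq\Lambda_7\leq V^*$ of dimensions $5$ and $7$,
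a nonzero $\chi_0\in\Lambda_5$, and a number $\beta\in[0,1]$. By
Lemma~\ref{lem:walsh} with $Q=\{0\}$ and $\zeta=\eta$, any subspace of $V^*$ of
dimension at most six can be \emph{extended} by one dimension so that
$|\widehat R|\leq\theta/30$ on all new elements.

Suppose first that $\widehat R(\chi_0)>\theta$ for some $\chi_0\neq0$. Put
$\beta=\widehat R(\chi_0)$. Extend $\{0,\chi_0\}$ four times to obtain
$\Lambda_5$, and twice more to obtain $\Lambda_7$. Then
\begin{equation}\label{eq:positive}
 \sum_{0\neq\chi\in\Lambda_5}\widehat R(\chi)\geq0 .
\end{equation}

Suppose instead that $\widehat R(\chi)\leq\theta$ for all $\chi\neq0$. If a
subspace of size $M\geq4$ contains at least $M/2$ requests, then the mean number
of requests in its hyperplanes is at least
\[
 \frac M2\cdot\frac{M/2-1}{M-1}>\frac M4-1 .
\]
So one of these hyperplanes contains at least $M/4$ requests, and the Walsh
transform finds it. Five such steps give a subspace of codimension five with at
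least $n/32$ requests. Let $\Lambda_5$ be its annihilator. By~\eqref{eq:inv},
inequality~\eqref{eq:positive} holds again. Each of its $31$ terms is at most
$\theta$, so each is at least $-30\theta$. Extend twice to obtain $\Lambda_7$,
take any nonzero $\chi_0\in\Lambda_5$, and put $\beta=0$.

In either case, let $B$ be the subspace annihilated by $\Lambda_5$. In the
notation of Section~\ref{subsec:quadratic}, choose $\pi:V\to\oV$ so that its
kernel $U$ is the subspace annihilated by $\Lambda_7$, and
\[
 \pi^{-1}(S)=B,\qquad \pi^{-1}(H)=\ker\chi_0 .
\]
Choose any $p$ with $\pi(p)=\op$. Here $m=n/64$ and $|B|=4m$.
By~\eqref{eq:inv}, the number of entries of type $t$ is $(1+\beta)m/2$ for
$t\in H$ and $(1-\beta)m/2$ for $t\notin H$, with error at most
\[
 \frac m2\Bigl(31\cdot30\,\theta+\frac{126\,\theta}{30}\Bigr)<\frac{\eps m}2 .
\]
By~\eqref{eq:positive}, at least $2m$ entries lie in $B$. At most $5m/4$ lie in
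$U$.

Let $R_B$ consist of $2m-1$ entries in $B$, including all entries in $U$. We can
arrange that its sum $\sigma$ is nonzero. Indeed, some entry $v\in B\setminus U$
was not chosen. More than $m/2\geq\eta n$ entries of $R_B$ lie outside $U$, so
one of them has a value different from $v$. If $\sigma=0$, exchange it for $v$.

Fix an edge $zz'$ of $G$ inside $Z_0$. The two vectors on the right sides
of~\eqref{eq:links} lie in $H\setminus S$ and are distinct modulo $S$. Hence $R$
has distinct entries $w,w'$, outside $B$, that satisfy~\eqref{eq:links}. Let
$R_Z$ be the rest of $R$, and put $u=w+w'+\sigma$. The list $R_Z\cup\{u\}$ is
zero-sum, has $62m$ entries, and has no entry of type $\op$. It has at most $2m$
entries of each type in $S$, and it satisfies~\eqref{eq:profile}. Since $R$
spans $V$, it also has an entry with type outside $H$.
Lemma~\ref{lem:quadratic} therefore gives a frame containing $zz'$. As
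$B\cup D(Z)=V$, Lemma~\ref{lem:splice} gives both the reduction and the
bound~\eqref{eq:reduce}.
\end{proof}

\subsection{Lists with a frequent request}

\begin{proposition}\label{prop:frequent}
Suppose that some value $p$ occurs more than $\eta n$ times in $R$. Then either
$R$ reduces to a subspace, or $R$ has at least $\ee^{-O(n)}n^n$ realizations and
one of them can be found directly in time $O(n^2)$.
\end{proposition}

\begin{proof}
Put $\delta=\eta/8$ and $\gamma=\delta/10$. Fix $K=2^k\geq1/\delta$ so that
Lemma~\ref{lem:sparse} holds for every multiple $\rho$ of $\delta$ in $(0,1)$.
The finitely many sets $Z$ that it supplies are fixed in advance. Put
$\theta'=\gamma/(4K)$ and $\zeta=\theta'^2/(2K)$.

Start with $Q_1=\{0,p\}$, and let $L_j$ be the list of entries outside $Q_j$. As
long as $|L_j|>n/s$ and some coset of $Q_j$ contains more than $\zeta|L_j|$
entries of $L_j$, let $Q_{j+1}$ be the union of $Q_j$ and that coset. Denote the
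final subspace and list by $Q$ and $L$, and put $\ell=|L|\leq(1-\eta)n$. Since
$|L_j|\leq(1-\zeta)^{j-1}n$, we have
\begin{equation}\label{eq:peel}
 |Q|\leq s^{O(1)},\qquad \sum_j|L_j|\leq n/\zeta .
\end{equation}
For each $v\in Q\setminus\{0,p\}$, group as many copies of $v$ as possible into
\emph{bundles} of size $|Q|$. Fewer than $|Q|^2$ entries are left over in total.
Let $L^+$ consist of $L$ and these entries. Since $n$ and the bundle size are
even,
\begin{equation}\label{eq:shifted}
 \sum_{v\in L^+}(v+p)=0 .
\end{equation}

\medskip\noindent\textbf{Completion.}
Suppose that $L^+$, together with some copies of $p$, has been realized on a set
$D=D+p$. Suppose also that the cosets of $Q$ meeting $D$ have total size at most
$2\ell+\eta N$. We claim that this realization extends to $R$ in at least
$\ee^{-O(n)}n^{\,n-|D|/2}$ ways.

The bundles have at most $n-\ell-\eta n$ entries, so they need at most
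$N-2\ell-\eta N$ points. We can therefore give each bundle two cosets of $Q$
that avoid $D$, and pair these cosets in the direction of the bundle. The
remaining points form a set invariant under $p$, and we pair them in direction
$p$. The resulting perfect matching uses each entry with value other than $p$
exactly once. Hence it also uses $p$ the correct number of times.

If the value $v\in Q$ is used $k_v$ times outside $D$, then relabeling gives
$\prod_v k_v!$ extensions. Let $h(v)$ be the least $j$ with $v\in Q_j$, and put
$\lambda_v=n4^{-h(v)}$. Then $\sum_{v\neq0}\lambda_v\leq n$, and
by~\eqref{eq:peel} we have $\sum_v k_vh(v)\leq n+\sum_j|L_j|=O(n)$. The
inequality $j!\geq\lambda^j\ee^{-\lambda}$ now gives
\[
 \prod_v k_v!\geq\prod_v\lambda_v^{k_v}\ee^{-\lambda_v}
 \geq\ee^{-O(n)}n^{\,n-|D|/2},
\]
as claimed. It remains to construct the realization on $D$.

\medskip\noindent\textbf{Case 1: $\ell\leq n/s$.}
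Consider the vectors $d=v+p$ for $v\in L^+$. None of them is $0$ or $p$, and
their sum is zero by~\eqref{eq:shifted}. Apply Lemma~\ref{lem:quad}, and then
split each quadruple and the remainder into minimal nonempty zero-sum sublists
by Gaussian elimination. Call these sublists \emph{circuits}. Each has between
$2$ and $s+1$ entries. The circuits with more than four entries have
$O(\sqrt N)$ entries altogether.

Every circuit has an ordering $d_1,\ldots,d_q$ whose partial sums
$y_0=0,y_1,\ldots,y_{q-1}$ are distinct modulo $p$. Indeed, no proper nonempty
sublist sums to $0$. If a sublist $I$ sums to $p$, then by minimality only $I$
and its complement do so, and both have at least two entries. In that case let
the first four entries alternate between $I$ and its complement, so that neither
is consecutive. With $y_q=y_0$, for any $x\in V$ the pairs
\[
 \{x+y_{i-1},\ x+y_i+p\},\qquad 1\leq i\leq q,
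\]
are disjoint and realize the requests $d_i+p$. Their union is invariant under
$p$.

Place the circuits with more than four entries first, choosing each $x$ so as to
avoid the points already covered. Only $O(s\sqrt N)<N$ values of $x$ are
excluded at each step.

For the short circuits, fix a constant $j$ with $4\cdot2^{-j}\leq\eta/2$ and a
linear surjection $V\to(\F_2^j)^4$ that vanishes on $Q$. Let $Y\subseteq V$
consist of the points whose image has at least one zero block. This is a union
of cosets of $Q$, and $|Y|\leq\eta N/2$. A circuit with $q\leq4$ lies in $Y$
whenever the images of $x$ and $y_{i-1}$ agree in block $i$ for each $i\leq q$.
At least $2^{-4j}N$ values of $x$ have this property, and the points already
covered exclude only $O(n/s)$ of them. So all short circuits can be placed
disjointly in $Y$.

The searches take time $O(n^2)$ in total. The covered set $D$ meets cosets of
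$Q$ of total size at most $\eta N/2+O(|Q|\sqrt N)\leq\eta N$. Since
$|D|=O(n/s)$, completion gives at least $\ee^{-O(n)}n^n$ realizations.

\medskip\noindent\textbf{Case 2: $\ell>n/s$.}
Now each coset of $Q$ contains at most $\zeta\ell$ entries of $L$. By
Lemma~\ref{lem:walsh}, we can successively choose independent functionals
$\chi_1,\ldots,\chi_k\in Q^\perp$, and then $\chi_{k+1}$ with
$\chi_{k+1}(p)=1$, so that $|\widehat L|\leq\theta'$ on all nonzero elements of
their span. Put $\pi=(\chi_1,\ldots,\chi_{k+1})$. In the notation of
Lemma~\ref{lem:sparse}, we have $\pi(p)=\op$ and $m=n/K$. The subspace
$B=\pi^{-1}(S)$ contains $Q$ and has size $2m$. By~\eqref{eq:inv}, the list $L$
has $(1\pm\gamma/2)\ell/(2K)$ entries of every type.

The number of entries of $L^+$ in $B$ is at most
$(1+\gamma)(1-\eta)m+|Q|^2<m-1$. Pad these entries with copies of $p$ to a list
$R_B$ of length $m-1$. If its sum is zero, replace one entry $v\in L$ of type
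$0$ by another copy of $p$. Since $v\neq p$, we may thus assume that the sum
$\sigma$ of $R_B$ is nonzero.

Let $\rho$ be the multiple of $\delta$ with
$\ell/n+\delta\leq\rho<\ell/n+2\delta$, and let $Z$ be the corresponding set.
Fix distinct $z,z'\in Z$, and choose entries $w,w'\in L$
satisfying~\eqref{eq:links}. They lie in different nonzero cosets of $B$. Put
$u=w+w'+\sigma$, and let $L'$ consist of the entries of $L$ other than $w$, $w'$
and those in $R_B$. Since $m-1$ is odd,
\[
 \sum_{v\in R_B\cup\{w,w'\}}(v+p)=u+p .
\]
Together with~\eqref{eq:shifted}, this shows that $L'\cup\{u\}$
satisfies~\eqref{eq:exact}. Its type counts also meet the requirements of
Lemma~\ref{lem:sparse}. That lemma pads it with copies of $p$ to a zero-sum list
with a frame containing $zz'$.

By Lemma~\ref{lem:splice}, one recursive call in $B$ now realizes $L^+$ and some
copies of $p$ on $D=B\cup D(Z)$. The number of these realizations is at least
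\[
 (m/23)^{m|Z|}\mu(\dim B)/(2m)\geq\ee^{-O(n)}n^{\,|D|/2-|B|/2}\mu(\dim B).
\]
The set $D$ is a union of cosets of $B$, hence of $Q$, and
\[
 |D|=2m(|Z|+1)\leq(\rho+2\delta)N\leq2\ell+\eta N .
\]
Completion therefore applies and gives~\eqref{eq:reduce}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $s\leq s_0$, search exhaustively. This succeeds by Theorem~\ref{thm:exist}
and takes bounded time. For $s>s_0$, one of
Propositions~\ref{prop:hyper}--\ref{prop:frequent} applies. Each uses time
$O(n^2)$, including changes of coordinates, and makes at most two recursive
calls on lists of length at most $n/2$. The worst running time $\tau(n)$ on
lists of length at most $n$ thus satisfies $\tau(n)\leq2\tau(n/2)+O(n^2)$, so
$\tau(n)=O(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Write $\mu(s)=n^n\ee^{-n\varphi(s)}$, so that $0\leq\varphi(s)<\infty$. We must
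show that $\varphi$ is bounded. Let $s>s_0$, and take a list with exactly
$\mu(s)$ realizations. If Proposition~\ref{prop:hyper} applies, then
\[
 \varphi(s)\leq\varphi(s-1)+O(2^{-s/3}).
\]
Otherwise we use Proposition~\ref{prop:diffuse} or~\ref{prop:frequent}.
In~\eqref{eq:reduce}, the number $n'=|B|/2$ satisfies $n'\leq n/2$ and
$(n'/n)^{n'}\geq\ee^{-n}$. Hence, for an absolute constant $C$,
\[
 \varphi(s)\leq C+\tfrac12\max_{2\leq s'<s}\varphi(s').
\]
This also covers the direct case of Proposition~\ref{prop:frequent}. Put
$M_s=\max\{2C,\varphi(2),\ldots,\varphi(s)\}$. In every case
$M_s\leq M_{s-1}+O(2^{-s/3})$, and these increments are summable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:batch}]
We use the standard reduction; see~\cite{EZ}. Let $\sigma$ be the sum of the
requests. If $\sigma=0$, apply Theorem~\ref{thm:alg} and delete the zero vector
from its pair. Otherwise some request $v_i$ differs from $\sigma$, because $n$
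is even. Replacing $v_i$ by $v_i+\sigma$ gives an admissible list. Realize it,
and translate the realization so that the $i$th pair contains the point $v_i$.
Assign the singleton $\{v_i\}$ to the $i$th request. Assign to every other
request its pair, with the zero vector deleted if it occurs.
\end{proof}

\section{Conclusion}\label{sec:concl}

The obstacle to extending Hall's exchange, as described in~\cite{Two}, is that
the far end of an alternating path cannot be controlled. A frame gives the one
piece of control that is needed: the path ends on the other side of the cut.
Once the cut may be nonlinear, this suffices, with recursion and greedy steps,
for every admissible list. The exchanges are also nearly reversible, so the same
construction counts the realizations.

Three questions remain. The first is whether there is an algorithm with small
constants that avoids exhaustive search in low dimensions. The second is whether
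the running time can be reduced to $n(\log n)^{O(1)}$. The third is to determine
the best asymptotic value of the constant $c$ in Theorem~\ref{thm:count}.

\end{document}
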